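\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A mean-field theory in measures for kinetic models with weakly singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive kinetic equations of Vlasov type from second-order particle systems whose interaction has a singularity $|x|^{-\alpha}$, $\alpha<1$, in any dimension $d\ge2$ and without cut-off. The interaction may be attractive or repulsive, may depend on the velocities, and need not come from a potential. The limit may be a measure, of which we ask only upper bounds on the mass of small balls. For independent initial data, all $N$ trajectories stay within $O(\sqrt{\log N/N})$ of the characteristics of the limit with high probability. This settles the planar case left out of the Hauray--Jabin theorem on propagation of chaos for bounded densities. It also gives the hydrodynamic limit for cold data with several streams and, for $d\ge3$, a class of solutions obtained as particle limits through the crossing of trajectories.
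\end{abstract}

\section{Introduction}

Large systems of interacting individuals, such as plasmas, star clusters or schools of fish, are usually described by a kinetic equation instead of by the trajectories of their members. Justifying this replacement is the problem of the mean-field limit. Two features of the applications make it difficult. The forces are often singular at short distances, and the states of interest often have no smooth density. A water-bag has a sharp edge, and in a cold beam, a flock or a double mill \cite{DCBC,CDP} only finitely many velocities are present at each point.

For Lipschitz forces the second feature is harmless. Particle systems and cold streams are both measure solutions of the kinetic equation, and these depend continuously on their initial data \cite{BH,Dob}. This theory was extended to models with self-propulsion and alignment in \cite{CCR}.

For singular forces the closest earlier work is that of Hauray and Jabin \cite{HJ07,HJ15}. They treat forces of size $|x|^{-\alpha}$, $\alpha<1$, and limits with a bounded, compactly supported density. Their configurations must have a minimal distance in phase space which is not too small compared with their distance to the limit. Independent samples meet this requirement when $d\ge3$, and propagation of chaos follows. In the plane they do not meet it, and singular limits are excluded in every dimension.

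Later progress has gone in three directions. The first allows a cut-off depending on the number of particles \cite{BP,LP,Gr,FP}. The second relies on regularity of the limit. Relative entropy covers bounded forces \cite{JW}, and duality covers square-integrable ones \cite{BDJ}. Recently Duerinckx and Jabin reached the planar Coulomb force and somewhat beyond \cite{DJ1,DJ2}, and He and Lin reached the three-dimensional Coulomb force for short times \cite{HL1,HL2}. These results require derivatives of the limiting density, so they apply neither to discontinuous densities nor to singular measures. The third direction is the modulated energy method \cite{Ser,CC}. It handles very singular repulsive forces, but only for a single smooth stream. For systems with several streams see \cite{BEH}; we know of no derivation of them from particles with an unmodified singular force.

In this paper we prove the mean-field limit without cut-off for all $\alpha<1$ and $d\ge2$, for limits which are only measures. The main hypothesis is that spatial balls of radius $s$ have mass $O(s^m)$ for some $m>1+\alpha$. The force must obey the law of action and reaction, unless the initial density is bounded, and it needs no other structure. Our central result, Theorem \ref{thm:stab}, is a deterministic estimate in which particles may start arbitrarily close to each other, provided they do so in groups of bounded size.

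From it we deduce propagation of chaos for whole trajectories, with an error within a logarithm of the central limit scale (Theorem \ref{thm:chaos}). In particular, the propagation of chaos of \cite{HJ15} holds in the plane. We also obtain the hydrodynamic limit for any finite number of streams, for either sign of the force. In dimension $d\ge3$ we construct cold solutions which continue after trajectories have crossed, and we show that the particles follow them.

The proof compares the particles with the limit in two steps. We first compare them with the characteristics of the long-range field \emph{which they themselves generate}. This field is Lipschitz and carries all the statistical fluctuations, so the remaining error is much smaller than those fluctuations. At this finer scale, close particles form groups of bounded size. We show by induction that such a group cannot heat itself: while it is tight it follows its center of mass, and once it spreads its parts only meet in fast encounters. The second step is a Gronwall estimate between two Lipschitz fields.

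Several ingredients are borrowed. Integrating the force in time along a fast encounter is the idea of \cite{HJ07,HJ15}. The law of large numbers for a truncated force along independent characteristics is used as in \cite{BP,LP}. Keeping the exact forces inside small groups also appears in \cite{HL1}, where the groups are controlled by repulsion.

The method has limitations. It stops short of the Coulomb force, even in the plane, because for $\alpha\ge1$ one encounter can change a velocity by order one. Thus we enlarge the class of limits and of force laws, but not the range of exponents known for smooth densities. We also work with compactly supported solutions, whose existence we prove in general only for short times.

Section 2 presents the models and notation. Section 3 treats the kinetic equation, and Section 4 proves the estimate for the particle system. Section 5 contains the mean-field and hydrodynamic limits.

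\section{Preliminaries}

\subsection{The models}

Let $d\ge2$ and write $z=(x,v)\in\R^{2d}$. We consider $N$ particles $Z_i=(X_i,V_i)$ following
\begin{equation}\label{eq:part}
\dot X_i=V_i,\qquad \dot V_i=A(Z_i)+\frac1N\sum_{j\ne i}H(Z_i-Z_j),
\end{equation}
with empirical measure $\mu^N_t=\frac1N\sum_i\delta_{Z_i(t)}$. The associated kinetic equation is
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v(F[f]\,f)=0,\qquad F[f]:=A+H*f,
\end{equation}
where the convolution is taken in both variables. The following is assumed throughout.

\begin{hyp}[Conditions on the forces]\label{hyp:forces}
There are $0<\alpha<1$ and $B>0$ such that:
\begin{enumerate}
\item $A:\R^{2d}\to\R^d$ is bounded by $B$ and $B$-Lipschitz.
\item $H:\R^{2d}\to\R^d$ is locally Lipschitz on $\{x\neq0\}$, where
\[
|H(x,v)|\le B|x|^{-\alpha},\qquad |\nabla_{x,v}H(x,v)|\le B|x|^{-1-\alpha}.
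\]
We set $H(0,v)=0$.
\end{enumerate}
\end{hyp}

We call $H$ \emph{reciprocal} if $H(-z)=-H(z)$. A \emph{solution} of \eqref{eq:part} is a family of absolutely continuous curves for which each $H(Z_i-Z_j)$ is integrable in time and the equations hold almost everywhere. Collisions are allowed, and we never need uniqueness for \eqref{eq:part}.

\begin{rem}[Local bounds]
For the short-time existence result and the convergence results of Section 5, it is enough that Hypothesis \ref{hyp:forces} hold on bounded sets. Indeed, multiply $A$ and $H$ by smooth even functions of compact support which equal $1$ on a large ball. The conclusions show that the trajectories never reach the region where the forces were changed.

This covers the self-propulsion $A=(a-b|v|^2)v$ and the Morse potential of \cite{DCBC}, the forces $\pm x|x|^{-1-\alpha}$, the rotational force $x^\perp|x|^{-1-\alpha}$, the singular version $-|x|^{-\alpha}v$ of the alignment force of \cite{CS}, and their sums. All these interactions are reciprocal.
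\end{rem}

For $x,x'\neq0$ we have
\begin{equation}\label{eq:Hlip}
|H(z)-H(z')|\le C|z-z'|\big(|x|^{-1-\alpha}+|x'|^{-1-\alpha}\big).
\end{equation}
This follows from the bound on $H$ if $|z-z'|\ge\frac12\min(|x|,|x'|)$, and from the bound on $\nabla H$ otherwise.

Let $\chi(x)=\min\{1,(2-|x|)_+\}$. For $0<r\le1$ define the long-range part of the force by $H^r(z)=(1-\chi(x/r))H(z)$. Then
\begin{equation}\label{eq:Hr}
\begin{gathered}
|H^r(z)|\le C(|x|+r)^{-\alpha},\qquad |H(z)-H^r(z)|\le B|x|^{-\alpha}\mathbf 1_{|x|\le2r},\\
|H^r(z)-H^r(z')|\le C|z-z'|\,(|x|+r)^{-1-\alpha}\quad\text{if }|z-z'|\le r.
\end{gathered}
\end{equation}

\subsection{Spreading of mass and notation}

We write $B(x,s)$ for closed balls, $\rho[\mu]$ for the spatial marginal of a measure $\mu$ on $\R^{2d}$, and $\Phi\#\mu$ for its push-forward by $\Phi$. The distances $W_1(\mu,\mu')$ and $W_\infty(\mu,\mu')$ are the infima, over all couplings, of the mean and of the essential supremum of $|z-z'|$. The letter $C$ denotes constants which never depend on $N$ or on the scale $r$.

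For $m>0$, $M\ge1$ and $0\le r\le1$, let $\M(m,M,r)$ be the set of probability measures $\mu$ on $\R^{2d}$ such that
\[
\rho[\mu](B(x,s))\le Ms^m\qquad\text{for all }x\in\R^d,\ s\ge r.
\]
This set grows when $m$ decreases. Summing over dyadic annuli gives the following.

\begin{lem}[Singular integrals]\label{lem:int}
Let $\mu\in\M(m,M,r)$ and $0\le\beta<m$. There is $C=C(m,M,\beta)$ such that, for every $x$,
\[
\int(|x-y|+r)^{-\beta}\,d\rho[\mu](y)\le C.
\]
If $r=0$, then also $\int_{B(x,s)}|x-y|^{-\beta}d\rho[\mu](y)\le Cs^{m-\beta}$ for all $s>0$.
\end{lem}

\section{Well-posedness in measures}

\subsection{Notion of solution}

A \emph{$\Lambda$-field} is a measurable map $G:[0,T]\times\R^{2d}\to\R^d$ which is bounded by $\Lambda$ and $\Lambda$-Lipschitz in $z$. Its \emph{characteristics} are the solutions of $\dot x=v$, $\dot v=G(t,x,v)$.

\begin{lem}[Regularity of the field]\label{lem:field}
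Let $m>1+\alpha$ and $M\ge1$. There is $\Lambda$ such that, for all $\mu,\mu'\in\M(m,M,0)$, the field $F[\mu]$ is bounded by $\Lambda$, is $\Lambda$-Lipschitz, and satisfies
\[
\|F[\mu]-F[\mu']\|_\infty\le\Lambda\,W_\infty(\mu,\mu').
\]
\end{lem}

\begin{proof}
Boundedness follows from Lemma \ref{lem:int} with $\beta=\alpha$. For the other two claims, integrate \eqref{eq:Hlip} against $\mu$, or against a coupling of $\mu$ and $\mu'$, and use Lemma \ref{lem:int} with $\beta=1+\alpha$.
\end{proof}

We can therefore define solutions through the flow, as in \cite{Dob,CCR}.

\begin{dfn}[Notion of solution]\label{dfn:sol}
Let $m>1+\alpha$. A weakly continuous curve $(f_t)_{0\le t\le T}$ of probability measures, with $f_0$ compactly supported, is a solution of \eqref{eq:kin} with exponent $m$ when:
\begin{enumerate}
\item There is $M$ such that $f_t\in\M(m,M,0)$ for all $t$.
\item $f_t=\Phi_t\#f_0$, where $\Phi$ is the characteristic flow of $F[f_t]$.
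\end{enumerate}
\end{dfn}

\subsection{Estimates on the characteristics}

The next statement is Gronwall's lemma.

\begin{lem}[Characteristics]\label{lem:char}
Let $G$ be a $\Lambda$-field and put $\Theta=e^{(1+\Lambda)T}$.
\begin{enumerate}
\item The distance in $\R^{2d}$ between two characteristics changes by at most a factor $\Theta$ between any two times.
\item If $W$ is a characteristic and $Z=(X,V)$ solves $\dot X=V$, $\dot V=G(t,Z)+g(t)$, then for $t\ge t_0$
\[
|Z(t)-W(t)|\le\Theta\Big(|Z(t_0)-W(t_0)|+\int_{t_0}^t|g|\Big).
\]
\end{enumerate}
\end{lem}

\subsection{Existence and uniqueness}

Our convergence results apply to solutions in the sense of Definition \ref{dfn:sol} on any time interval. We now give a large class of data for which such solutions exist.

\begin{dfn}[Laminated data]
A compactly supported probability measure $f_0$ is \emph{laminated}, with constant $\kappa\ge1$, if $f_0\le\int\sigma_\omega\,\lambda(d\omega)$ for a probability measure $\lambda$ and nonnegative measures $\sigma_\omega$ on $\R^{2d}$ such that:
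\begin{enumerate}
\item $|v-v'|\le\kappa|x-x'|$ for any two points of the support of $\sigma_\omega$.
\item $\rho[\sigma_\omega](B(x,s))\le\kappa s^2$ for all $x$ and $s$.
\end{enumerate}
\end{dfn}

The following compactly supported data are laminated.
\begin{enumerate}
\item[(a)] Bounded densities. The sheets are $\{v=\omega\}$.
\item[(b)] Finite sums $\sum_a\rho_a(x)\delta(v-u_a(x))$, with $\rho_a$ bounded and $u_a$ Lipschitz. The sheets are the graphs of the $u_a$.
\item[(c)] For $d\ge3$, the measures $\rho(x)\delta(v-u(x))$ with $\rho$ and $u$ bounded, and $u$ Lipschitz in $(x_2,\dots,x_d)$ uniformly in $x_1$. The sheets are the graphs of $u$ over $\{x_1=\omega\}$.
\end{enumerate}
In (c) the constant $\kappa$ does not depend on how $u$ varies with $x_1$. The profile may be arbitrarily steep, or discontinuous, so trajectories may cross as early as one wishes.

\begin{thm}[Existence and uniqueness]\label{thm:exist}
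Equation \eqref{eq:kin} has at most one solution with a given initial datum. If $f_0$ is laminated, there is a solution with exponent $2$ on an interval $[0,T]$ which depends only on $\kappa$, $B$, $\alpha$ and $d$. If $f_0$ is a bounded, compactly supported density, $A=0$ and $H$ does not depend on $v$, the solution is global.
\end{thm}

\begin{proof}
Two solutions with the same datum lie in a common set $\M(m,M,0)$. By Lemmas \ref{lem:field} and \ref{lem:char}, the uniform distance $e(t)$ between their flows satisfies $e(t)\le\Theta\Lambda\int_0^te$. Hence it vanishes.

For existence, let $\Lambda$ be given by Lemma \ref{lem:field} for $m=2$ and $M=16\kappa$. Choose $T$ so that $T\Theta(1+\kappa)\le\frac12$ and $T\Theta\Lambda\le\frac12$. Let $G$ be a continuous $\Lambda$-field with flow $\Phi^G=(X^G,V^G)$. For $z,z'$ in the support of $\sigma_\omega$,
\[
|X^G_t(z)-X^G_t(z')-(x-x')|\le T\Theta|z-z'|\le\tfrac12|x-x'|.
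\]
Thus the points of this support which are sent into a spatial ball of radius $s$ form a set of spatial diameter at most $4s$. It follows that $\Phi^G_t\#f_0\in\M(2,16\kappa,0)$.

By Lemma \ref{lem:field}, $\Gamma G(t):=F[\Phi^G_t\#f_0]$ is again a continuous $\Lambda$-field, and
\[
\|\Gamma G-\Gamma G'\|_\infty\le\Lambda\Theta T\|G-G'\|_\infty .
\]
The fixed point of this contraction gives the solution.

In the last case the flow preserves volume, so $\|f_t\|_\infty=\|f_0\|_\infty$. If $R(t)$ is the largest speed on the support, then $\|F[f_t]\|_\infty\le C\|\rho[f_t]\|_\infty^{\alpha/d}\le CR(t)^\alpha$. Hence the support, and with it the constant $\kappa$ of $f_t$, stays bounded on bounded time intervals. The construction can then be iterated.
\end{proof}

\section{Stability for the particle system}

\subsection{The stability estimate}

Fix a solution $f$ on $[0,T]$ with exponent $m$ and flow $\Phi$. Given initial points $z_1,\dots,z_N$, we set
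\[
Y_i(t)=\Phi_t(z_i),\qquad \nu_t=\frac1N\sum_i\delta_{Y_i(t)},
\]
and we write $Y_i^x$ for the position of $Y_i$. Join $i$ and $j$ whenever $|z_i-z_j|\le\ell$. The connected components of the resulting graph are the \emph{$\ell$-clusters}.

\begin{hyp}[Conditions on the configuration]\label{hyp:conf}
For parameters $M'\ge1$, $n\ge1$, $\gamma>1$, $r\in(0,1]$ and $\delta\ge0$:
\begin{enumerate}
\item $\nu_t\in\M(m,M',r)$ for all $t\in[0,T]$.
\item $|H^r*(\nu_t-f_t)|\le\delta$ at the points $Y_i(t)$, for all $i$ and $t$.
\item Every $r^\gamma$-cluster has at most $n$ elements.
\end{enumerate}
\end{hyp}

These conditions involve only the characteristics of $f$, not the solution of \eqref{eq:part}.

\begin{thm}[Stability]\label{thm:stab}
Fix $M'\ge1$, $n\ge1$ and $1<\gamma<m/(1+\alpha)$. If $n\ge2$, assume that $H$ is reciprocal. There are $C_0$ and $r_0>0$, independent of $N$, with the following property. Suppose that Hypothesis \ref{hyp:conf} holds with $r\le r_0$ and $2C_0\delta\le r$. Then every solution of \eqref{eq:part} on an interval $[0,T_1]\subset[0,T]$, with $Z_i(0)=z_i$, satisfies
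\begin{equation}\label{eq:stab}
\max_i\sup_{t\le T_1}|Z_i(t)-Y_i(t)|\le C_0\big(\delta+r^{m/(1+\alpha)}\big).
\end{equation}
The same bound holds if $H$ is replaced in \eqref{eq:part} by $H^a$, for any $0<a\le r$. If $n=1$, then \eqref{eq:part} has a solution on all of $[0,T]$.
\end{thm}

The proof needs two lemmas on motion in a given Lipschitz field.

\subsection{Encounters and groups}

In this subsection $G$ is a $\Lambda$-field. Constants depend only on $\Lambda$, $T$, $\alpha$ and $B$, and on $n$ where indicated.

\begin{lem}[Duration of an encounter]\label{lem:enc}
There are $c,C>0$ such that the following holds. Let $W,W'$ be characteristics on an interval $J\subset[0,T]$ which are at distance $\varrho>0$ at some time. Let $Z=(X,V)$ and $Z'=(X',V')$ satisfy $\dot X=V$, $\dot X'=V'$ and
\[
|Z-W|\le c\varrho,\qquad|Z'-W'|\le c\varrho\qquad\text{on }J.
\]
Then, for every $s>0$,
\begin{equation}\label{eq:occ}
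\big|\{t\in J:|X-X'|\le s\}\big|\le C\,\frac s\varrho .
\end{equation}
Consequently,
\begin{equation}\label{eq:imp}
\int_J\frac{\mathbf 1_{|X-X'|\le s}}{|X-X'|^\alpha}\,dt\le C\,\frac{s^{1-\alpha}}{\varrho},\qquad
\int_J\frac{dt}{|X-X'|^\alpha}\le C\varrho^{-\alpha}.
\end{equation}
\end{lem}

\begin{proof}
The difference $E=W-W'$ satisfies $\varrho/\Theta\le|E|\le\Theta\varrho$ and $|\dot E|\le(1+\Lambda)\Theta\varrho$. Take $c=1/(16\Theta)$. Divide $J$ into a bounded number of intervals of length at most $1/(8(1+\Lambda)\Theta^2)$. Let $I$ be one of them and let $t_0\in I$. Then
\[
|Z(t)-Z'(t)-E(t_0)|\le\frac{\varrho}{4\Theta}\qquad(t\in I).
\]
One of the two components of $E(t_0)$ has norm at least $\varrho/(2\Theta)$.

If it is the position, then $|X-X'|\ge\varrho/(4\Theta)$ on $I$. The set in \eqref{eq:occ} meets $I$ only if $s\ge\varrho/(4\Theta)$, and then $|I|\le Cs/\varrho$.

If it is the velocity, with direction $e$, then $(X-X')\cdot e$ has derivative at least $\varrho/(4\Theta)$ on $I$. It therefore spends a time at most $8\Theta s/\varrho$ in $[-s,s]$.

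This proves \eqref{eq:occ}. Since $\alpha<1$, summing over the scales $2^{-k}s$ gives the first bound in \eqref{eq:imp}. For the second, take $s=\varrho$ and bound the integrand by $\varrho^{-\alpha}$ elsewhere.
\end{proof}

The next lemma requires no separation between the particles and no energy.

\begin{lem}[A bounded group does not heat itself]\label{lem:group}
For every $n$ there is $C_n$ such that the following holds. Let $p\le n$, and let $Z_1,\dots,Z_p$ solve, on $[t_0,t_1]\subset[0,T]$,
\[
\dot X_i=V_i,\qquad\dot V_i=G(t,Z_i)+\sum_{j\ne i}S_{ij}(t)+g_i(t),
\]
with integrable forces satisfying
\[
S_{ij}=-S_{ji},\qquad|S_{ij}|\le\frac BN|X_i-X_j|^{-\alpha},\qquad\int_{t_0}^{t_1}|g_i|\le\eps,
\]
where $\eps^{1+\alpha}\ge1/N$. Let $W_i$ be the characteristic with $W_i(t_0)=Z_i(t_0)$. Then $|Z_i-W_i|\le C_n\eps$ on $[t_0,t_1]$.
\end{lem}

\begin{proof}
We argue by induction on $n$. For $n=1$ this is Lemma \ref{lem:char}. Assume the result for $n-1$, and let $p=n\ge2$. Put $h=K\eps$, where $K\ge1$ will be chosen in terms of $n$ and $C_{n-1}$. Let $t_*$ be the first time at which $\{Z_1,\dots,Z_n\}$ has diameter at least $h$ in $\R^{2d}$, or $t_*=t_1$ if there is none.

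\emph{Before $t_*$.} Suppose $t_*>t_0$. The forces $S_{ij}$ cancel in the equation for the mean $\bar Z=\frac1n\sum_iZ_i$. Thus, on $[t_0,t_*]$,
\[
\dot{\bar X}=\bar V,\qquad\dot{\bar V}=G(t,\bar Z)+\bar g,\qquad|\bar g|\le\Lambda h+\frac1n\sum_i|g_i|.
\]
Since $|Z_i-\bar Z|\le h$ on this interval, Lemma \ref{lem:char} gives
\begin{equation}\label{eq:before}
|Z_i-W_i|\le h+\Theta(h+\Lambda Th+\eps)\qquad\text{on }[t_0,t_*].
\end{equation}
This bound is trivial if $t_*=t_0$.

\emph{After $t_*$.} Suppose $t_*<t_1$. At time $t_*$, join two particles if their distance is less than $h/n$. This graph is disconnected, since the diameter is at least $h$. So the particles split into two nonempty subgroups at distance at least $h/n$.

Let $\widetilde W_i$ be the characteristic through $Z_i(t_*)$ at time $t_*$. Define
\[
P_i(t)=\sum_{j}\int_{t_*}^t|S_{ij}|,
\]
where $j$ runs over the subgroup not containing $i$. Let $t_{**}\le t_1$ be the largest time with $\max_iP_i(t_{**})\le\eps$. On $[t_*,t_{**}]$ the induction hypothesis applies to each subgroup with $2\eps$ in place of $\eps$. It gives
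\[
|Z_i-\widetilde W_i|\le2C_{n-1}\eps .
\]
If $K\ge2nC_{n-1}/c$, Lemma \ref{lem:enc} applies to every pair taken from different subgroups, with $\varrho\ge h/n$. Hence
\[
P_i(t_{**})\le\frac{Cn}{N}\Big(\frac{n}{K\eps}\Big)^\alpha\le Cn^{1+\alpha}K^{-\alpha}\eps .
\]
Choose $K$ so large that the right-hand side is at most $\eps/2$. By continuity, $t_{**}=t_1$. Finally, $|\widetilde W_i-W_i|\le\Theta|Z_i(t_*)-W_i(t_*)|$, which is bounded by \eqref{eq:before}.
\end{proof}

\subsection{Proof of the stability estimate}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Put
\[
\eps=(M'r^m)^{1/(1+\alpha)},\qquad D(t)=\max_i|Z_i(t)-Y_i(t)|.
\]
Applying condition 1 to a ball of radius $r$ around one particle gives $\eps^{1+\alpha}\ge1/N$. Let $T'\le T_1$ be the largest time such that $D\le r$ on $[0,T']$. We work on this interval.

\emph{Step 1. The field generated by the particles.}
Since $D\le r$, condition 1 gives $\mu^N_t\in\M(m,2^mM',r)$. By \eqref{eq:Hr} and Lemma \ref{lem:int},
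\[
G(t,z):=A(z)+H^r*\mu^N_t(z)
\]
is a $\Lambda$-field on $[0,T']$, with $\Lambda$ independent of $N$ and $r$. Let $W_i$ be its characteristic starting at $z_i$. With $S=H-H^r$, the system reads
\[
\dot V_i=G(t,Z_i)+\frac1N\sum_{j\neq i}S(Z_i-Z_j).
\]
The only properties of $S$ that we use are that $|S(z)|\le B|x|^{-\alpha}\mathbf 1_{|x|\le2r}$, and that $S$ is odd when $n\ge2$. They also hold for $H^a-H^r$, so the argument covers $H^a$ as well.

\emph{Step 2. The particles follow this field.}
We claim that, if $r_0$ is small,
\begin{equation}\label{eq:fine}
|Z_i-W_i|\le C_n\eps\qquad\text{on }[0,T'].
\end{equation}
Write $j\not\sim i$ if $i$ and $j$ lie in different $r^\gamma$-clusters, and let
\[
Q_i(t)=\frac1N\sum_{j\not\sim i}\int_0^t|S(Z_i-Z_j)|.
\]
Let $T''\le T'$ be the largest time with $\max_iQ_i(T'')\le\eps$. Lemma \ref{lem:group}, applied to each cluster, gives \eqref{eq:fine} on $[0,T'']$.

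Fix $j\not\sim i$ and put $\varrho=|z_i-z_j|>r^\gamma$. Since $\gamma<m/(1+\alpha)$, we have $C_n\eps\le cr^\gamma$ for small $r$. Thus Lemma \ref{lem:enc} applies to this pair on $[0,T'']$. Let $\Theta_f$ be the constant of Lemma \ref{lem:char} for the flow $\Phi$, and define
\[
\tau_{ij}=\big|\{t\in[0,T]:|Y_i^x(t)-Y_j^x(t)|\le(4+\Theta_f)r\}\big|.
\]
We show that
\begin{equation}\label{eq:pair}
\int_0^{T''}|S(Z_i-Z_j)|\,dt\le Cr^{-\gamma\alpha}\,\tau_{ij}.
\end{equation}

If $\varrho\le r$, then $\tau_{ij}=T$. By \eqref{eq:imp}, the left-hand side is at most $C\varrho^{-\alpha}\le Cr^{-\gamma\alpha}$.

If $\varrho>r$, the left-hand side is at most $Cr^{1-\alpha}/\varrho$. It vanishes unless $|X_i-X_j|\le2r$ at some time $\bar t\le T''$. At such a time $|Y_i^x-Y_j^x|\le4r$. The relative speed of $Y_i^x$ and $Y_j^x$ never exceeds $\Theta_f\varrho$, so every $t\in[0,T]$ with $|t-\bar t|\le r/\varrho$ is counted in $\tau_{ij}$. Hence $\tau_{ij}\ge\min(T,1)\,r/\varrho$, and \eqref{eq:pair} follows.

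Condition 1 gives $\frac1N\sum_j\tau_{ij}\le Cr^m$. Summing \eqref{eq:pair}, we obtain
\[
Q_i(T'')\le Cr^{m-\gamma\alpha}.
\]
Now $m-\gamma\alpha>m/(1+\alpha)$, so the right-hand side is at most $\eps/2$ for small $r$. Therefore $T''=T'$, and \eqref{eq:fine} is proved.

\emph{Step 3. Comparison of the two fields.}
We have
\[
F[f_t]-G=(H-H^r)*f_t+H^r*(f_t-\nu_t)+H^r*(\nu_t-\mu^N_t).
\]
Evaluate this at $Y_i(t)$. By Lemma \ref{lem:int} the first term is at most $Cr^{m-\alpha}$, and this is at most $C\eps$ because $m>1+\alpha$. The second is at most $\delta$ by condition 2. Since $D\le r$, \eqref{eq:Hr} and Lemma \ref{lem:int} bound the third by
\[
\frac{CD(t)}N\sum_j\big(|Y_i^x-Y_j^x|+r\big)^{-1-\alpha}\le CD(t).
\]
Apply Lemma \ref{lem:char} in the field $G$ to compare $Y_i$ with $W_i$, and add \eqref{eq:fine}. This gives
\[
D(t)\le C(\delta+\eps)+C\int_0^tD(s)\,ds\qquad(t\le T').
\]
Gronwall's lemma yields the bound \eqref{eq:stab} on $[0,T']$, with a constant $C_0$ independent of $N$, $r$ and $\delta$. If $2C_0\delta\le r$ and $r_0$ is small, this bound is less than $r$. Hence $T'=T_1$.

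\emph{Step 4. Existence when $n=1$.}
The system with force $H^a$ has a global solution $Z^a$, because $H^a$ is bounded and Lipschitz. By Step 2, the estimate \eqref{eq:occ} holds on $[0,T]$ for all pairs, with $\varrho\ge r^\gamma$, uniformly in $a$. Thus the pair forces are bounded in $L^q(0,T)$ for $1<q<1/\alpha$, and a subsequence of $Z^a$ converges uniformly as $a\to0$. By \eqref{eq:occ}, the limiting positions are distinct for almost every $t$. The pair forces therefore converge almost everywhere and in $L^1$, and the limit solves \eqref{eq:part}.
\end{proof}

\section{Consequences of stability}

\subsection{Particle approximation and the mean-field limit}

We keep the notation of Section 4. Our first consequence is deterministic.

\begin{cor}[Convergence of particle approximations]\label{cor:det}
Let $f$ be a solution on $[0,T]$ with exponent $m$. Fix $n\ge1$ and $1<\gamma<m/(1+\alpha)$, and assume that $H$ is reciprocal if $n\ge2$. There are $C,\eta_0>0$ such that the following holds. If $W_\infty(\mu^N_0,f_0)\le\eta\le\eta_0$ and all $\eta^\gamma$-clusters have at most $n$ elements, then every solution of \eqref{eq:part} satisfies
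\[
W_\infty(\mu^N_t,f_t)\le C\eta
\]
at all times $t\le T$ at which it is defined.
\end{cor}

\begin{proof}
We have $W_\infty(\nu_t,f_t)\le\Theta_f\eta$. Take $r=K\eta$ with $K\ge\Theta_f$. Condition 1 of Hypothesis \ref{hyp:conf} holds with $M'=2^mM$. By \eqref{eq:Hr} and Lemma \ref{lem:int}, condition 2 holds with $\delta=C_1\eta$, where $C_1$ does not depend on $K$.

Fix $\gamma'\in(\gamma,m/(1+\alpha))$, let $C_0$ be the constant of Theorem \ref{thm:stab} for $M',n,\gamma'$, and take $K=\max(\Theta_f,2C_0C_1)$. For small $\eta$ we have $r^{\gamma'}\le\eta^\gamma$, so condition 3 holds with exponent $\gamma'$. Now \eqref{eq:stab} gives the result.
\end{proof}

For $n=1$ and bounded densities, a result of this kind is in \cite{HJ15}, with a somewhat weaker separation requirement. For independent data we use Theorem \ref{thm:stab} directly, which allows us to work at the scale $N^{-1/2}$.

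\begin{thm}[Propagation of chaos]\label{thm:chaos}
Let $f$ be a solution of \eqref{eq:kin} on $[0,T]$, and let $z_1,\dots,z_N$ be independent with law $f_0$.
\begin{enumerate}
\item Assume that $H$ is reciprocal and that $f_0(B(z,s))\le Cs^2$ for all balls of $\R^{2d}$. The latter is automatic if $f$ has exponent $m\ge2$. For every $q>0$ there is $C_q$ such that, for large $N$ and with probability at least $1-N^{-q}$, every solution of \eqref{eq:part} on any $[0,T_1]\subset[0,T]$ satisfies
\begin{equation}\label{eq:chaos}
\max_i\sup_{t\le T_1}|Z_i(t)-Y_i(t)|\le C_q\sqrt{\frac{\log N}{N}} .
\end{equation}
\item Assume that $f_0(B(z,s))\le Cs^4$ for all balls, as is the case for a bounded density. Then reciprocity is not needed. There is $b>0$ such that, for large $N$ and with probability at least $1-N^{-b}$, the system \eqref{eq:part} has a solution on $[0,T]$ and every solution satisfies \eqref{eq:chaos}, with a fixed constant.
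\end{enumerate}
On the same events, \eqref{eq:chaos} holds for the systems with force $H^a$, for all $0<a\le N^{-1/2}$.
\end{thm}

The curves $Y_i$ are independent and $Y_i(t)$ has law $f_t$. Thus \eqref{eq:chaos} is propagation of chaos for whole trajectories. It also implies
\[
W_1(\mu^N_t,f_t)\le C\,W_1(\mu^N_0,f_0)+C\sqrt{\log N/N}.
\]

\begin{proof}
Decreasing the exponent if necessary, assume $1+\alpha<m\le2$. Fix $\gamma\in(1,m/(1+\alpha))$. Choose $\theta>0$ so small that
\[
r=N^{-1/2+\theta}\qquad\text{satisfies}\qquad r^\gamma=N^{-1/2-b}\ \text{ with }b>0 .
\]
We verify Hypothesis \ref{hyp:conf}.

We use Bernstein's inequality \cite{BLM} in the following form. If $\xi_1,\dots,\xi_N$ are independent and identically distributed, with $|\xi_j|\le L$ and $\mathbb E\xi_j^2\le\sigma^2$, then
\[
\mathbb P\Big(\Big|\frac1N\sum_j\xi_j-\mathbb E\xi_1\Big|>\sigma\sqrt{\frac{2u}N}+\frac{Lu}N\Big)\le2e^{-u}.
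\]
We take $u=K\log N$, with $K$ large in terms of $q$ and $d$. The $Y_j$ remain in a fixed compact set and are uniformly Lipschitz in time.

\emph{Condition 1.} Fix $t$, $x$ and $s\ge r$, and let $\xi_j$ be the indicator of $Y_j^x(t)\in B(x,s)$. Its mean and second moment are at most $Ms^m$. Moreover $Ns^m\ge Nr^2=N^{2\theta}\ge u$ for large $N$. Hence $\rho[\nu_t](B(x,s))\le Cs^m$, except with probability $2N^{-K}$.

Take a union bound over $(t,x)$ in a grid of mesh $N^{-2}$ of a fixed bounded set, and over dyadic radii between $r$ and $4$. There are only polynomially many such choices. Enlarging radii by a factor at most $4$ gives condition 1 for all $t$, $x$ and $s\in[r,1]$, with a fixed $M'$. For $s\ge1$ the condition is trivial.

\emph{Condition 2.} Fix $(t,z)$, and let $\xi_j$ be a component of $H^r(z-Y_j(t))$. Then $L\le Cr^{-\alpha}\le CN^{\alpha/2}$. Since $2\alpha<m$, Lemma \ref{lem:int} gives $\sigma\le C$. Therefore
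\[
|H^r*(\nu_t-f_t)(z)|\le C\sqrt{\log N/N},
\]
except with probability $2dN^{-K}$. The left-hand side is Lipschitz in $(t,z)$ with constant $Cr^{-1-\alpha}\le CN$. A union bound over a grid of mesh $N^{-2}$ makes the estimate uniform on bounded sets. This gives condition 2 with $\delta=C\sqrt{\log N/N}$, and $\delta/r\to0$.

\emph{Condition 3.} A cluster with more than $n$ elements contains a tree on $n+1$ labels whose edges have length at most $r^\gamma$. Integrating out the leaves one by one, the probability of this event in case 1 is at most
\[
C(n)\,N^{n+1}r^{2\gamma n}=C(n)\,N^{1-2bn}.
\]
Choose $n$ so that $2bn-1>q$. In case 2, the probability that some pair is within distance $r^\gamma$ is at most $CN^2r^{4\gamma}=CN^{-4b}$, so we may take $n=1$.

Since $r^{m/(1+\alpha)}\le r^\gamma\le N^{-1/2}\le r$, Theorem \ref{thm:stab} gives all the assertions.
\end{proof}

Together with Theorem \ref{thm:exist}, this yields two statements which involve only the initial datum.

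\begin{cor}[Bounded densities]
Let $d\ge2$, $A=0$ and $H=H(x)$. For every bounded, compactly supported probability density $f_0$ and every $T>0$, part 2 of Theorem \ref{thm:chaos} holds on $[0,T]$.
\end{cor}

\begin{cor}[Laminated data]\label{cor:lam}
Let $H$ be reciprocal and let $f_0$ be laminated. Then part 1 of Theorem \ref{thm:chaos} holds on the interval given by Theorem \ref{thm:exist}.
\end{cor}

\subsection{Hydrodynamic limit}

Solutions of \eqref{eq:kin} of the form
\begin{equation}\label{eq:streams}
f_t(x,v)=\sum_{a=1}^P\rho_a(t,x)\,\delta(v-u_a(t,x))
\end{equation}
correspond to the system of $P$ pressureless streams
\begin{equation}\label{eq:hydro}
\begin{aligned}
&\partial_t\rho_a+\operatorname{div}(\rho_au_a)=0,\\
&\partial_tu_a+(u_a\cdot\nabla)u_a=A(x,u_a)+\sum_{k=1}^P\int H\big(x-y,u_a(x)-u_k(y)\big)\rho_k(y)\,dy .
\end{aligned}
\end{equation}
The streams may overlap in space, as they do in a double mill.

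\begin{cor}[Hydrodynamic limit with several streams]
Let $H$ be reciprocal. Let $(\rho_a,u_a)_{a\le P}$ solve \eqref{eq:hydro} on $[0,T]$, with nonnegative, bounded, compactly supported densities of total mass one, and with $C^1$ velocity fields having bounded derivatives. Draw the particles independently from \eqref{eq:streams} at $t=0$. Then part 1 of Theorem \ref{thm:chaos} holds on $[0,T]$. On the same event, each particle drawn from stream $a$ satisfies
\[
|V_i(t)-u_a(t,X_i(t))|\le C\sqrt{\log N/N}.
\]
\end{cor}

\begin{proof}
The density $\rho_a$ is transported by the flow of $u_a$. If $X$ is a trajectory of that flow, the second equation in \eqref{eq:hydro} says that $t\mapsto(X,u_a(t,X))$ is a characteristic of $F[f]$. Thus \eqref{eq:streams} is a solution with exponent $d\ge2$, and Theorem \ref{thm:chaos} applies. The last bound follows because $Y_i(t)$ lies on the graph of the Lipschitz function $u_a(t,\cdot)$.
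\end{proof}

\begin{rem}[Crossing of trajectories]
The form \eqref{eq:streams} is lost when trajectories of one stream cross, but Theorem \ref{thm:chaos} does not depend on that form. For $d\ge3$ and the cold data (c) of Section 3, the time interval in Corollary \ref{cor:lam} is independent of the steepness of the initial velocity in the direction $x_1$. For steep profiles, the particles therefore follow the kinetic solution beyond the time at which the single-stream description breaks down.
\end{rem}

\end{document}
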